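\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\GITquot}{/\!/}
\newcommand{\dvec}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimally entangled quantum states]{Optimally entangled quantum states \\ in every format}
\author{Claude}
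\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan, Reichstein and Van Raamsdonk determined when $\CC^{d_1}\otimes\dots\otimes\CC^{d_n}$ contains a state whose one-body marginals are all maximally mixed. We replace the uniform spectra in their theorem by arbitrary spectra $p_1,\dots,p_n$, and show that a state with marginals at least as mixed as the $p_i$ exists if and only if a single linear inequality holds. Its coefficients are computed by a $q$-analogue of the castling recursion. When maximally mixed marginals are impossible, the best attainable spectra form an explicit simplex, and each belongs to exactly one state up to local unitaries. This gives the maximum of the total local entropy in every format. If each $d_i$ is at most the product of the others, that maximum is within $\log(\frac12+\frac{7}{8\sqrt3})\approx0.00517$ of $\sum_i\log d_i$, and the constant is sharp. The single inequality, the simplex and the uniqueness extend to every representation of a semisimple group without non-constant invariants.
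\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum system with Hilbert space $V=V_1\otimes\dots\otimes V_n$ and dimension vector $\dvec=(d_1,\dots,d_n)$, where $d_i=\dim V_i$ and at least two of the $d_i$ exceed $1$. A pure state $\psi\in\PP(V)$ has a reduced density operator $\rho_i$ on each $V_i$. The more mixed $\rho_i$ is, the more entangled the $i$th subsystem is with the others. The state is \emph{locally maximally entangled} (LME) if every $\rho_i$ is scalar. Bryan, Reichstein and Van Raamsdonk \cite{BRV} proved that LME states exist exactly when
\[
R(\dvec)=\prod_i d_i+\sum_{\varnothing\ne I\subset\{1,\dots,n\}}(-1)^{|I|}\gcd(d_i:i\in I)^2
\]
is non-negative. They also found the dimension of the space of LME states modulo $K=\SU_{d_1}\times\dots\times\SU_{d_n}$.

For $R(\dvec)<0$ their theorem excludes one tuple of spectra, and leaves open how much entanglement the system can carry. We answer this question for all measures of mixedness at once. Spectra and probability vectors will always be written in weakly decreasing order. We write $p'\preceq p$ if $p'$ is majorized by $p$, that is, if $p'_1+\dots+p'_r\leqslant p_1+\dots+p_r$ for all $r$.

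\begin{definition}
A state $\psi$, or its tuple of spectra, is \emph{optimal} if every state $\psi'$ with $\spec\rho_i'\preceq\spec\rho_i$ for all $i$ has the same spectra as $\psi$.
\end{definition}

If $R(\dvec)\geqslant0$, the optimal states are the LME states. Our main result treats all the other formats. For $h_i=(h_{i,1},\dots,h_{i,d_i})$, let $\bar h_i$ and $\sigma_i^2$ denote the mean and the variance of a uniformly chosen entry.

\begin{theorem}\label{thm.main}
Suppose $R(\dvec)<0$. There are weakly decreasing vectors $h_i\in\mathbb Z^{d_i}$, with $\delta:=-\sum_i\bar h_i>0$, for which the following hold.

\smallskip
(a) Given probability vectors $p_1,\dots,p_n$, there is a state with $\spec\rho_i\preceq p_i$ for all $i$ if and only if
\begin{equation}\label{e.main}
\sum_{i=1}^n\ip{p_i}{h_i}\geqslant0 .
\end{equation}

(b) The optimal spectra are those for which \eqref{e.main} is an equality and $p_{i,r}=p_{i,r+1}$ whenever $h_{i,r}=h_{i,r+1}$. They form a simplex, with one vertex for each pair $(i,r)$ such that $h_{i,r}>h_{i,r+1}$. At this vertex $p_j$ is uniform for $j\ne i$, and
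\[
p_i=\frac1{k}(\underbrace{c+1,\dots,c+1}_{r},c,\dots,c),\qquad
k=k_{i,r}:=\frac1\delta\sum_{l=1}^r(h_{i,l}-\bar h_i),\qquad c=\frac{k-r}{d_i}.
\]

(c) Each point of the simplex is attained by exactly one $K$-orbit of states. These states lie in the dense orbit of $G=\SL_{d_1}\times\dots\times\SL_{d_n}$.
\end{theorem}

If we set $h_i=0$ when $R(\dvec)\geqslant0$, then (a) holds for every $\dvec$, and the criterion of \cite{BRV} is the case where all the $p_i$ are uniform. The last assertion of (c) says that a generic state can be turned into any optimal state by invertible local operations.

The vectors $h_i$ are conveniently encoded by the Laurent polynomials $f_i(q)=\sum_lq^{h_{i,l}}$.

\begin{theorem}\label{thm.rec}
The vectors in Theorem~\ref{thm.main} can be computed as follows. Let $d_m$ be the largest entry of $\dvec$, and let $P=\prod_{i\ne m}d_i$.

\smallskip
(i) If $d_m>P$, then $f_i=d_i$ for $i\ne m$, and $f_m=P+(d_m-P)q^{-1}$.

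\smallskip
(ii) If $P/2<d_m<P$, let $f_1',\dots,f_n'$ be the polynomials of the vector $\dvec'$ in which $d_m$ is replaced by $P-d_m$. Then
\[
f_i(q)=f_i'(q^{-1})\quad(i\ne m),\qquad f_m(q)=\prod_{i\ne m}f_i'(q)-f_m'(q^{-1}).
\]
\end{theorem}

At $q=1$ this is the castling recursion of \cite{BRV}. By \cite[Lemma 5.2 and Proposition 5.3]{BRV}, the passage from $\dvec$ to $\dvec'$ preserves $R$, and $R(\dvec)<0$ if and only if finitely many steps of type (ii) lead to case (i). So no other cases occur. We use this fact, and the existence of LME states for $R\geqslant0$, without reproving them.

Let $S(\rho)=-\tr\rho\log\rho$, with the natural logarithm.

\begin{corollary}\label{cor.entropy}
If $R(\dvec)<0$ and $\theta_1,\dots,\theta_n>0$, then
\[
\max_\psi\sum_i\theta_iS(\rho_i)=\inf_{q>0}\sum_i\theta_i\log f_i(q^{1/\theta_i}),
\qquad
\min_\psi\sum_i\tr\rho_i^2=\sum_i\frac1{d_i}+\frac{\delta^2}{\sum_id_i\sigma_i^2}.
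\]
\end{corollary}

The conditions $d_i\leqslant\prod_{j\ne i}d_j$ are necessary for LME states to exist, and \cite{BRV} showed that they are not sufficient. We find the exact extent of this failure.

\begin{theorem}\label{thm.approx}
Suppose $d_i\leqslant\prod_{j\ne i}d_j$ for all $i$.

\smallskip
(a) There is a state for which $n-1$ of the $\rho_i$ are scalar, and the largest eigenvalue of the remaining one is at most $4/3$ times its smallest.

\smallskip
(b) There is a state with
\[
\sum_i\big(\log d_i-S(\rho_i)\big)<\log\Big(\frac12+\frac7{8\sqrt3}\Big).
\]

Neither constant can be lowered.
\end{theorem}

\subsection*{Relation to geometry}
The attainable spectra form the moment polytope of $\PP(V)$, and majorization is the dominance order on weights. Much of Theorem~\ref{thm.main} is an instance of the following fact, which also covers systems of bosons and fermions. The notation is recalled in Section~\ref{sec.background}.

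\begin{theorem}\label{thm.general}
Let $V\ne0$ be any finite-dimensional representation of a connected complex semisimple group $G$, with moment polytope $\Pi$. Suppose that $\PP(V)\GITquot G$ is empty. Then there is a unique real dominant coweight $\eta$ such that, for every real dominant weight $\lambda$,
\[
\text{$x\preceq\lambda$ for some $x\in\Pi$}\quad\Longleftrightarrow\quad\ip\lambda\eta\geqslant1 .
\]
The minimal points of $\Pi$ form the simplex with vertices $\omega_j/\ip{\omega_j}\eta$, for those $j$ with $\ip{\alpha_j}\eta>0$. Each minimal point is attained on exactly one $K$-orbit in $\PP(V)$.
\end{theorem}

The closest earlier extension of \cite{BRV} is due to Derksen, Makam and Walter \cite{DMW}, who treat several copies of $V$ and also decide generic polystability and stability. Their results again concern uniform marginals. Whether the methods of \cite{BRV} reach other instances of the quantum marginal problem was asked in \cite{BLRV}. Klyachko \cite{Kly} describes the whole polytope by a rapidly growing list of inequalities; see \cite{BCLNWZ} for computations in small formats. The point of \eqref{e.main} is that, up to majorization, one explicit inequality is enough. For $\sum\theta_i=1$, the maximum in Corollary~\ref{cor.entropy} is the logarithm of the quantum functional \cite{CVZ} of a generic tensor. Algorithms for these functionals are given in \cite{DSW}, and the case of three factors with one weight zero is studied in \cite{ALP}.

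Several ideas below are classical. The role of the point of $\Pi$ nearest to the origin, and of its parabolic subgroup, goes back to Kempf \cite{Kempf}, Kirwan \cite{Kirwan} and Ness \cite{Ness}. It was applied to entanglement in \cite{SOK,WDGC}. That castling preserves generic stabilizers is due to Sato and Kimura \cite{SK}. When only two subsystems take part in the recursion, our polynomials record Kac's decomposition of a generic representation of a Kronecker quiver \cite{Kac}; see also \cite{Ven}.

Sections~\ref{sec.background} and~\ref{sec.prelim} contain background and two lemmas on covariants. We prove Theorem~\ref{thm.general} in Section~\ref{sec.general}, and Theorems~\ref{thm.main} and~\ref{thm.rec} in Sections~\ref{sec.first} and~\ref{sec.conclusion}. Theorem~\ref{thm.approx} is proved in Section~\ref{sec.approx}, and Section~\ref{sec.examples} gives examples.

\section{Background}\label{sec.background}

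\subsection*{Weights and dominance}
Let $G$ be a connected complex semisimple group, which we may take to be simply connected. Let $K$ be a maximal compact subgroup, $\mathfrak k=\Lie K$, and $\mathfrak a\subset i\mathfrak k$ a maximal abelian subspace. Fix simple roots $\alpha_j$ and fundamental weights $\omega_j$ in $\mathfrak a^*$. We identify $\mathfrak a^*$ with $\mathfrak a$, and $(i\mathfrak k)^*$ with $i\mathfrak k$, by a $K$-invariant inner product which is rational on the weight lattice. We write $\nu\preceq\lambda$ if $\lambda-\nu$ is a non-negative real combination of simple roots. Every dominant $\lambda$ satisfies $\lambda\succeq0$. The irreducible representation with highest weight $\lambda$ is denoted by $E_\lambda$.

We use the following theorem of Kostant (see \cite{Lich}): if $0\ne w\in E_\lambda$ and $w\otimes w$ lies in the summand $E_{2\lambda}$ of $E_\lambda\otimes E_\lambda$, then $[w]$ is in the $G$-orbit of the highest weight line.

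\subsection*{The moment polytope}
Give every representation a $K$-invariant Hermitian product. The moment map $\mu\colon\PP(V)\to(i\mathfrak k)^*$ is $\mu(\psi)(X)=(\psi,X\psi)/(\psi,\psi)$. The \emph{moment polytope} $\Pi$ is the set of dominant points in its image. We say that $\psi$ \emph{attains} $x\in\Pi$ if $\mu(\psi)\in Kx$.

A \emph{covariant of degree $k$ and weight $\lambda$} is a $G$-equivariant polynomial map $V\to E_\lambda$, homogeneous of degree $k$. By a theorem of Mumford (\cite[Appendix]{Ness}, \cite{Brion}), $\Pi$ is a convex polytope with rational vertices, and its rational points are exactly the quotients $\lambda/k$ for which a non-zero covariant of degree $k\geqslant1$ and weight $\lambda$ exists. In particular the conditions $\PP(V)\GITquot G=\varnothing$, $\CC[V]^G=\CC$ and $0\notin\Pi$ are equivalent.

For a tensor product, $\psi$ attains $(\spec\rho_i-u_i)_i$, where $u_i$ is the uniform probability vector of length $d_i$. The order $\preceq$ is majorization in each factor. The fundamental weights $\omega_{i,r}$, $0<r<d_i$, are the highest weights of the $\Lambda^rV_i$.

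\subsection*{The Kempf--Ness theorem}
Let a reductive group $\Gamma$ act linearly on a Hermitian space, with a maximal compact subgroup $\Gamma_c$ acting unitarily, and let $Z$ be a closed $\Gamma$-stable subvariety. Each fibre of $Z\to Z\GITquot\Gamma$ contains exactly one closed orbit. If $z\in Z$ and $(z,Xz)=0$ for all $X\in i\Lie\Gamma_c$, then $\Gamma z$ is closed and $z$ has minimal norm in its fibre \cite{KN}.

\section{Invariant-theoretic preliminaries}\label{sec.prelim}

Since $\CC[V]$ is factorial and $G$ has no non-trivial characters, every invariant rational function is a ratio of invariant polynomials. The same reasoning applies to maps.

\begin{lemma}\label{lem.lift}
Every $G$-equivariant rational map $\PP(V)\dashrightarrow\PP(E_\lambda)$ is induced by a non-zero covariant.
\end{lemma}

\begin{proof}
Represent the map by a homogeneous polynomial map $F$ whose coordinates have no common factor. Such an $F$ is unique up to a scalar. Hence $gF(g^{-1}v)=\chi(g)F(v)$ for a character $\chi$ of $G$, and $\chi=1$.
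\end{proof}

\begin{lemma}\label{lem.factor}
Assume $\CC[V]^G=\CC$. Let $F\ne0$ be a covariant of degree $k\geqslant1$ and weight $\lambda=\sum c_j\omega_j$, such that $\lambda/k$ is a minimal point of $\Pi$.

\smallskip
(a) Every covariant of degree $k$ and weight $\lambda$ is a scalar multiple of $F$.

\smallskip
(b) For each $j$ with $c_j>0$ there is a non-zero covariant of weight $\omega_j$, and their degrees $k_j$ can be chosen so that $\sum c_jk_j=k$.
\end{lemma}

\begin{proof}
Let $F'$ be a covariant of degree $k$ and weight $\lambda$. The summand $E_{2\lambda}$ occurs once in $E_\lambda\otimes E_\lambda$ and consists of symmetric tensors. Every other summand $E_\nu$ has $\nu\preceq2\lambda$ and $\nu\neq2\lambda$. If $F\otimes F'$ had a non-zero component in such an $E_\nu$, then $\nu/(2k)$ would be a point of $\Pi$ strictly below $\lambda/k$. Therefore
\begin{equation}\label{e.cartan}
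F(v)\otimes F'(v)\in E_{2\lambda}\quad\text{for all }v\in V.
\end{equation}

(a) By \eqref{e.cartan}, $F\wedge F'=0$. So $F'$ is $F$ times an invariant rational function, which must be constant.

(b) Take $F'=F$ in \eqref{e.cartan}. By Kostant's theorem, $F$ induces a rational map from $\PP(V)$ to the orbit $G[w_\lambda]$ of the highest weight line. If $c_j>0$, then $g[w_\lambda]\mapsto g[w_{\omega_j}]$ is a well defined morphism to $\PP(E_{\omega_j})$. By Lemma~\ref{lem.lift}, the composite is induced by a covariant $F_j$, of some degree $k_j$. The product $\bigotimes F_j^{\otimes c_j}$ takes values in the copy of $E_\lambda$ generated by $\bigotimes w_{\omega_j}^{\otimes c_j}$, and induces the same rational map as $F$. So it is $F$ times a non-zero invariant rational function, which is again constant. Comparing degrees gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm.general}}\label{sec.general}

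For a non-zero dominant $\eta\in\mathfrak a$, put $J=\{j:\ip{\alpha_j}\eta>0\}$. We call $\eta$ \emph{extremal} if

\smallskip
(A) every non-zero covariant of degree $k$ and weight $\lambda$ satisfies $k\leqslant\ip\lambda\eta$, and

\smallskip
(B) for each $j\in J$ there is a covariant $F_j\neq0$ of weight $\omega_j$ and degree $k_j=\ip{\omega_j}\eta$.

\smallskip\noindent
Condition (A) is equivalent to $\ip x\eta\geqslant1$ on $\Pi$, and it implies $\CC[V]^G=\CC$. Note that $k_j>0$ for $j\in J$. The theorem follows from the next three propositions.

\begin{proposition}
If $\CC[V]^G=\CC$, then an extremal $\eta$ exists.
\end{proposition}

\begin{proof}
Let $\beta\ne0$ be the point of $\Pi$ nearest to the origin, and put $\eta=\beta/|\beta|^2$. Convexity of $\Pi$ gives (A). If $x\in\Pi$ and $x\preceq\beta$, then $|\beta|^2-|x|^2=\ip{\beta-x}{\beta+x}\geqslant0$, so $x=\beta$. Thus $\beta$ is minimal. It is also rational, so $\beta=\lambda/k$ for some non-zero covariant of degree $k$ and weight $\lambda=\sum_{j\in J}c_j\omega_j$, with all $c_j>0$. The degrees provided by Lemma~\ref{lem.factor}(b) satisfy $k_j\leqslant\ip{\omega_j}\eta$ by (A). On the other hand $\sum c_jk_j=k=\ip\lambda\eta$. Hence equality holds for each $j\in J$, which is (B).
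\end{proof}

From now on $\eta$ is any extremal element, and $\Omega$ is the simplex with vertices $\omega_j/k_j$, $j\in J$. Equivalently, $\Omega$ consists of the non-negative combinations $x$ of the $\omega_j$, $j\in J$, with $\ip x\eta=1$. By (B) and convexity, $\Omega\subset\Pi$.

\begin{proposition}\label{prop.simplex}
A dominant $\lambda$ lies above a point of $\Pi$ if and only if $\ip\lambda\eta\geqslant1$, and this property determines $\eta$. The set of minimal points of $\Pi$ is $\Omega$.
\end{proposition}

\begin{proof}
If $x\preceq\lambda$ with $x\in\Pi$, then $\ip\lambda\eta\geqslant\ip x\eta\geqslant1$. Conversely, suppose $\ip\lambda\eta\geqslant1$. Let $\lambda'$ be the average of $\lambda$ over the group generated by the reflections in the $\alpha_l$, $l\notin J$. Then $\lambda'$ is orthogonal to these roots, and $\lambda-\lambda'$ is a non-negative combination of them. It follows that $\ip{\lambda'}\eta=\ip\lambda\eta$, and that $\ip{\lambda'}{\alpha_j}\geqslant\ip\lambda{\alpha_j}\geqslant0$ for $j\in J$. So $x=\lambda'/\ip\lambda\eta$ lies in $\Omega$, and $x\preceq\lambda'\preceq\lambda$. Applying the criterion to the multiples of $\omega_j$ recovers $\ip{\omega_j}\eta$ for every $j$, and hence $\eta$.

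We have shown in particular that each point of $\Pi$ lies above a point of $\Omega$. It remains to see that distinct points of $\Omega$ are incomparable. Suppose $x'\preceq x$ in $\Omega$. Since $\ip{x-x'}\eta=0$, the difference is a combination of the $\alpha_l$ with $l\notin J$. It is also a combination of the $\omega_j$ with $j\in J$, which are orthogonal to these roots. So $x=x'$.
\end{proof}

\begin{proposition}\label{prop.unique}
Let $x=\sum_{j\in I}c_j\omega_j\in\Omega$, with $I\subset J$ and all $c_j>0$. The states $\psi$ attaining $x$ form one $K$-orbit, and they satisfy $F_j(\psi)\ne0$ for all $j\in I$.
\end{proposition}

\begin{proof}
Let $e_j\in E_{\omega_j}^*$ be a unit vector of weight $-\omega_j$, and let $Y$ be the closure of $G\cdot\bigoplus_{j\in I}\CC e_j$ in $\bigoplus_{j\in I}E_{\omega_j}^*$. As $y$ runs through $Y$, the tensors $\bigotimes y_j^{\otimes a_j}$ span $E_\lambda^*$, where $\lambda=\sum a_j\omega_j$. So the part of $\CC[Y]$ of multidegree $(a_j)$ is $E_\lambda$. Hence the $G$-invariants on $Z=V\times Y$ of multidegree $(k,(a_j))$ are the covariants of degree $k$ and weight $\lambda$.

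Let $\Gamma=G\times\CC^*$, where $t\in\CC^*$ acts by $(v,(y_j))\mapsto(t^{-1}v,(t^{k_j}y_j))$. Non-constant $\Gamma$-invariants occur only in multidegrees with $k=\sum a_jk_j>0$. There $\lambda/k\in\Omega$, so by Lemma~\ref{lem.factor}(a) they span a space of dimension at most one. The functions $\varphi_j(v,y)=y_j(F_j(v))$ are non-zero $\Gamma$-invariants and $Z$ is irreducible, so this space is spanned by $\prod\varphi_j^{a_j}$. Thus the $\varphi_j$ generate $\CC[Z]^\Gamma$.

Let $\psi$ be a unit vector with $\mu(\psi)=x$, and put $z=(\psi,(\sqrt{c_j}\,e_j))\in Z$. The identities $x-\sum c_j\omega_j=0$ and $-1+\sum c_jk_j=0$ say that $z$ satisfies the hypothesis of the Kempf--Ness theorem for $\Gamma$. If $\varphi_j(z)=0$, then halving the component $y_j$ of $z$ would lower the norm without changing any invariant. This is impossible, so $\varphi_j(z)\ne0$, and in particular $F_j(\psi)\neq0$.

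Let $\psi'$ be a second unit vector with $\mu(\psi')=x$, and define $z'$ in the same way. By rescaling the components $y_j$ of $z$ by non-zero constants, we can move $z$ into the fibre of $z'$. The rescaling commutes with $\Gamma$, so the new point has a closed orbit, which must be $\Gamma z'$. Hence some $g\in G$ satisfies $g[\psi]=[\psi']$ and $g[e_j]=[e_j]$ for all $j\in I$. Write $g=g_0e^X$ with $g_0\in K$ and $X\in i\mathfrak k$, and consider
\[
\Phi(t)=\log\|e^{tX}\psi\|^2+\sum_{j\in I}c_j\log\|e^{tX}e_j\|^2 .
\]
Each summand is convex, and $\Phi'(t)=2\big(\mu(e^{tX}\psi)+\sum c_j\mu(e^{tX}e_j)\big)(X)$. This vanishes at $t=0$, and by $K$-equivariance of $\mu$ also at $t=1$. So each summand is affine on $[0,1]$. For the first summand this means that $\psi$ is an eigenvector of $X$. Therefore $[\psi']=g_0[\psi]$.
\end{proof}

\section{Proof of the first two parts of Theorem~\ref{thm.main}}\label{sec.first}

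We return to tensor products with $R(\dvec)<0$. We take the recursion of Theorem~\ref{thm.rec} as the definition of the $f_i$, so that Theorems~\ref{thm.main} and~\ref{thm.rec} are proved together. Put $\widehat G=\prod\GL(V_i)$ and $N=\prod d_i$.

\begin{lemma}\label{lem.stab}
There is a tensor $T\in V$ with dense $\widehat G$-orbit whose stabilizer has the form $\widehat H=\widehat H_0\ltimes U$. Here $\widehat H_0$ is reductive, $U$ is a vector group, and $\mathfrak u=\Lie U$ is an irreducible $\widehat H_0$-module. Moreover, $\widehat H_0$ has a central one-parameter subgroup $\gamma$ such that $\gamma(q)$ acts on $\mathfrak u$ as multiplication by $q$, and has trace $f_i(q)$ on $V_i$.
\end{lemma}

\begin{proof}
In case (i), let $W=\bigotimes_{i\ne m}V_i$ and write $V_m=W^*\oplus\CC^s$, with $s=d_m-P$. Let $T$ be the inclusion $W^*\to V_m$. Its orbit is the set of all injective maps. Its stabilizer is the semidirect product of $\widehat H_0=\prod_{i\ne m}\GL(V_i)\times\GL_s$ and $U=\Hom(\CC^s,W^*)$. Take for $\gamma(q)$ the scalar $q^{-1}$ in $\GL_s$.

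In case (ii), let $T'\in W'\otimes V_m'$ be the tensor already constructed for $\dvec'$, where $W'=\bigotimes_{i\ne m}V_i'$. Since $d_m'<P$ and $T'$ has a dense orbit, it is an injective map $(V_m')^*\to W'$. Let $E$ be its image. Then $E$ has a dense orbit in the Grassmannian under $\prod_{i\ne m}\GL(V_i')$, and the stabilizer of $T'$ projects isomorphically onto the stabilizer of $E$. Set $V_i=(V_i')^*$ for $i\ne m$ and $V_m=W'/E$, and let $T\in\Hom(W',V_m)=V$ be the quotient map. The group $\GL(V_m)$ acts simply transitively on the surjections $W'\to V_m$ with a given kernel. So $T$ has a dense orbit, and its stabilizer also projects isomorphically onto that of $E$. We may therefore keep $\widehat H_0$, $U$ and $\gamma$. The traces of $\gamma(q)$ on $(V_i')^*$ and on $W'/E$ are given by the formulas in (ii).
\end{proof}

Thus $\gamma$ defines a grading $V_i=\bigoplus_aV_i^a$ with $f_i(q)=\sum_a\dim(V_i^a)q^a$. We let $h_i$ be the list of degrees, with multiplicity, in decreasing order. The grading is preserved by $\widehat H_0$, and $\mathfrak u$ maps $V_i^a$ to $V_i^{a+1}$.

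\begin{lemma}\label{lem.markov}
There is a positive integer $\kappa$, unchanged along the recursion, such that
\[
\delta=\frac\kappa N\qquad\text{and}\qquad\sum_i(2d_i^2-N)\sigma_i^2=\kappa+N\delta^2 .
\]
\end{lemma}

\begin{proof}
Write $f^*(q)=f(q^{-1})$. The Laurent polynomial $\sum_if_if_i^*-\prod_if_i$ is unchanged by (ii). Indeed, with $w=\prod_{i\ne m}f_i'$ we have
\[
f_m(f_m^*-w^*)=-f_mf_m'=f_m'\big((f_m')^*-w\big).
\]
In case (i) this polynomial is a constant plus $\kappa q$, where $\kappa=P(d_m-P)$. Now put $q=e^t$. Modulo $t^3$,
\[
f_if_i^*=d_i^2(1+\sigma_i^2t^2),\qquad\prod_if_i=N\Big(1-\delta t+\tfrac12\big(\delta^2+\sum_i\sigma_i^2\big)t^2\Big).
\]
Comparing the coefficients of $t$ and of $t^2$ gives the two identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a) and (b)]
After translating $T$ by an element of $\widehat G$, we may assume that $\gamma(q)$ acts on $V_i$ as $\operatorname{diag}(q^{h_{i,1}},\dots,q^{h_{i,d_i}})$ in an orthonormal basis. By Lemma~\ref{lem.markov}, $\delta>0$. So
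\[
\eta=\frac1\delta\big(h_1-\bar h_1,\dots,h_n-\bar h_n\big)
\]
is a dominant element of $\mathfrak a$, and $\ip{\omega_{i,r}}\eta=k_{i,r}$. Since $\gamma$ fixes $T$, we have $\eta T=T$. Hence $GT$ is stable under scalars, and equals the dense orbit $O=\widehat GT$.

We check that $\eta$ is extremal. Let $F\ne0$ be a covariant of degree $k$ and weight $\lambda$. Then $F(T)\ne0$, and differentiating $e^{t\eta}F(T)=F(e^tT)$ gives
\begin{equation}\label{e.degree}
\eta F(T)=kF(T).
\end{equation}
The largest eigenvalue of $\eta$ on $E_\lambda$ is $\ip\lambda\eta$, which proves (A).

Next, let $A\subset V_i$ be any $\widehat H$-stable subspace of dimension $r$, with $0<r<d_i$. Then $g[T]\mapsto\Lambda^r(g_iA)$ is an equivariant rational map $\PP(V)\dashrightarrow\PP(\Lambda^rV_i)$. By Lemma~\ref{lem.lift} it comes from a covariant $F_A$, and $F_A(T)$ spans $\Lambda^rA$. By \eqref{e.degree},
\begin{equation}\label{e.trace}
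\deg F_A=\tr(\eta|_A).
\end{equation}
If $h_{i,r}>h_{i,r+1}$, then $A=\bigoplus_{a\geqslant h_{i,r}}V_i^a$ is $\widehat H$-stable of dimension $r$, and $\tr(\eta|_A)=k_{i,r}$. This proves (B).

Finally, for $\lambda=(p_i-u_i)_i$ we have $\ip\lambda\eta=1+\delta^{-1}\sum_i\ip{p_i}{h_i}$. So (a) and (b) are Proposition~\ref{prop.simplex} written in coordinates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.entropy}]
Let $\phi(t)=\sum_i\theta_i\log f_i(e^{t/\theta_i})$, and let $p_i(t)$ be the probability vector proportional to $(e^{th_{i,l}/\theta_i})_l$. By Gibbs' inequality, all probability vectors satisfy
\[
\sum_i\theta_iS(p_i)+t\sum_i\ip{p_i}{h_i}\leqslant\phi(t),
\]
with equality for $p_i=p_i(t)$. By \eqref{e.main}, the maximum in question is at most $\phi(t)$ for all $t\geqslant0$. The function $\phi$ is convex, and $\phi'(t)=\sum_i\ip{p_i(t)}{h_i}$. This equals $-\delta$ at $t=0$, so negative $t$ do not affect the infimum. As $t\to\infty$ it tends to $\sum_ih_{i,1}$, which is non-negative by \eqref{e.main} applied to a product state. So $\phi'(t_0)=0$ for some $t_0\in(0,\infty]$. By Theorem~\ref{thm.main}(b) the spectra $p_i(t_0)$ are attained, and they give the value $\phi(t_0)$. (If $t_0=\infty$, both are understood as limits.)

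For the second formula, use the trace form on $\mathfrak a$. The point of the half-space $\ip x\eta\geqslant1$ nearest to the origin is $\eta/|\eta|^2$, and it lies in $\Omega$. Its squared length is $|\eta|^{-2}=\delta^2/\sum_id_i\sigma_i^2$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}\label{sec.conclusion}

The uniqueness in part (c) is Proposition~\ref{prop.unique}. That proposition also shows that at each optimal state one of the covariants in (B) is non-zero. So it remains to prove the following.

\begin{proposition}
Suppose that $A=\bigoplus_{b\geqslant a}V_i^b$ and $B=\bigoplus_{b<a}V_i^b$ are both non-zero. Then $F_A$ vanishes outside the dense orbit $O$.
\end{proposition}

\begin{proof}
Let $w=F_A(T)$, and let $H\subset Q$ be the stabilizers in $G$ of $T$ and $w$. Then $H=H_0\ltimes U$, where $H_0=\widehat H_0\cap G$ is normal in $\widehat H_0$ and hence reductive. We first show that $Q/H$ is affine.

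The action of $\mathfrak u$ gives an $\widehat H_0$-equivariant linear map $\iota\colon\mathfrak u\to\Hom(V_i^{a-1},V_i^a)$. If $\iota=0$, then $B$ is $\widehat H$-stable, and \eqref{e.trace} gives $\deg F_B=-\tr(\eta|_A)<0$, which is absurd. Since $\mathfrak u$ is irreducible, $\iota$ is injective.

An element $g\in Q$ preserves $A$, so it acts on $V_i=A\oplus B$ by a block matrix $\left(\begin{smallmatrix}g_{11}&g_{12}\\0&g_{22}\end{smallmatrix}\right)$. Let $\tau_0(g)$ be the component of $g_{11}^{-1}g_{12}$ in $\Hom(V_i^{a-1},V_i^a)$. For $u=\exp\xi\in U$,
\[
(gu)_{11}^{-1}(gu)_{12}=u_{11}^{-1}\big(u_{12}+g_{11}^{-1}g_{12}u_{22}\big).
\]
Here $u_{22}$ is the identity on $V_i^{a-1}$, and $u_{11}^{-1}$ does not change components in $V_i^a$. Therefore $\tau_0(gu)=\tau_0(g)+\iota(\xi)$. Composing $\tau_0$ with a linear left inverse of $\iota$, we get a morphism $\tau\colon Q\to\mathfrak u$ with $\tau(g\exp\xi)=\tau(g)+\xi$. So $Q/U\cong\tau^{-1}(0)$ is affine. Its quotient $Q/H$ by the free action of the reductive group $H_0$ is then affine too.

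All values of $F_A$ are decomposable, and the non-zero decomposable vectors in $\Lambda^{\dim A}V_i$ form the single orbit $Gw$. So the open set $\{F_A\ne0\}$ is the bundle $G\times^QX$, where $X=F_A^{-1}(w)$. In particular $X$ is a smooth affine variety. Its open subset $X\cap O=QT\cong Q/H$ is affine by the above.

The set $V\setminus O$ has codimension at least two, since the equation of a component of codimension one would be a $G$-invariant. Hence $X\setminus O$ has codimension at least two in $X$, and the affine varieties $X$ and $X\cap O$ have the same regular functions. They are therefore equal, so $\{F_A\neq0\}=O$.
\end{proof}

\section{Proof of Theorem~\ref{thm.approx}}\label{sec.approx}

If $R(\dvec)\geqslant0$, an LME state satisfies (a) and (b). So assume $R(\dvec)<0$, and run the recursion upwards from its terminal vector to $\dvec$. By hypothesis there is at least one step. Each step increases one entry, which becomes the largest, and consecutive steps change different entries.

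Let $x$ be the entry changed in the first step. It is not the largest entry of the terminal vector. Write that largest entry as $Mx+s$, where $s\geqslant1$ and $M$ is the product of the remaining $n-2$ entries. We have $M\geqslant2$, since otherwise the new entry $s$ would not be the largest.

\smallskip
\noindent\textbf{Case 1: only these two positions are changed.}
Define the increasing sequence $a_0=0$, $a_1=1$, $a_{l+1}=Ma_l-a_{l-1}$. It satisfies $a_la_{l+2}=a_{l+1}^2-1$. By induction, after $l\geqslant1$ steps the two non-constant polynomials are $A+Bq$ and $C+Dq^{-1}$, where
\begin{equation}\label{e.kronecker}
A=xa_{l+1},\qquad B=sa_l,\qquad C=xa_{l+2},\qquad D=sa_{l+1}.
\end{equation}
The corresponding dimensions are $b=A+B$ and $c=C+D$. Put $a=a_{l+1}\geqslant2$, so that $AD=xsa^2$ and $BC=xs(a^2-1)$.

Consider the vertex at which only the subsystem of dimension $b$ is not maximally mixed. Equality in \eqref{e.main} shows that its two eigenvalues are $D/(cB)$ and $C/(cA)$. Their ratio is $a^2/(a^2-1)\leqslant4/3$, which proves (a).

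Let $y=(AC+BD)/(xs)$ and $g=2a\sqrt{a^2-1}\geqslant4\sqrt3$. The inequality of arithmetic and geometric means gives $y\geqslant g$, and the inequality is strict because $g$ is irrational. By Corollary~\ref{cor.entropy}, the least value of the left side of (b) is the logarithm of
\begin{equation}\label{e.deficit}
\frac{bc}{(\sqrt{AC}+\sqrt{BD})^2}=\frac{y+\sqrt{g^2+1}}{y+g}<\frac12+\frac{\sqrt{g^2+1}}{2g}\leqslant\frac12+\frac7{8\sqrt3}.
\end{equation}
This proves (b). For use in Case 2, write $\sigma^2=\sum_i\sigma_i^2$ and note that
\begin{equation}\label{e.start}
\delta=\frac{xs}{bc}=\frac1{y+\sqrt{g^2+1}}<\frac1{13},\qquad
\sigma^2=\frac{AB}{b^2}+\frac{CD}{c^2}\geqslant g\delta>6\delta .
\end{equation}

\smallskip
\noindent\textbf{Case 2: some step changes a third position.}
Let $L=\sum_i(h_{i,1}-h_{i,d_i})$. In (ii), the coefficients of $f_m$ are bounded by those of $\prod_{i\ne m}f_i'$. So one step at most doubles $L$. Also, a step leaves $\sigma_i^2$ unchanged at the other positions. By Lemma~\ref{lem.markov}, a step that multiplies an entry by some factor divides $\delta$ by that factor. We claim that the following hold after the first step at a third position, and from then on:

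\smallskip
(1) at least three entries are $\geqslant3$, and $N\geqslant6d_j^2$ for every entry $d_j$ except the largest;

\smallskip
(2) $\delta<1/80$ and $\sigma^2\geqslant9L\delta$.

\smallskip
Just before that step we are in Case 1, with $c>b\geqslant M+1\geqslant3$ and $c\geqslant M^2+M-1\geqslant5M/2$. The step replaces an entry $z\leqslant M$, of variance zero, by $z'=Mbc/z-z$. Then $z'\geqslant bc-M\geqslant2c$, so the new value of $N$ is at least $bcz'\geqslant6c^2$. This gives (1). Moreover $z'/z\geqslant bc/M-1\geqslant13/2$, while $\sigma^2$ does not decrease. By \eqref{e.start}, the new values satisfy $\delta<2/169$ and $\sigma^2>39\delta$. Since $L\leqslant4$, we get (2).

Now assume (1) and (2). Let $d_m$ be the largest entry, and let the next step replace $d_j$, $j\ne m$, by $d_j^+=N/d_j-d_j\geqslant5d_j$. By (1), $M'=N/(d_jd_m)\geqslant3$. So $d_j^+=M'd_m-d_j\geqslant2d_m$ and $M'd_md_j^+\geqslant6d_m^2$, and (1) is preserved. Since $d_m^2<N$, Lemma~\ref{lem.markov} and (1) give
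\[
N\sigma_m^2\geqslant(2d_m^2-N)\sigma_m^2\geqslant\sum_{i\ne m}(N-2d_i^2)\sigma_i^2\geqslant\tfrac23N\sigma_j^2 .
\]
Hence $\sigma_j^2\leqslant\frac35\sigma^2$, and the step multiplies $\sigma^2$ by at least $2/5$. It multiplies $L$ by at most $2$, and $\delta$ by at most $1/5$. So (2) is preserved, and the claim is proved.

To deduce (a), expand $h_i-\bar h_i=\sum_r(h_{i,r}-h_{i,r+1})\omega_{i,r}$ and pair with $\eta$. Dividing by $d_i$ and summing over $i$ gives
\[
\sum_{i,r}(h_{i,r}-h_{i,r+1})\frac{k_{i,r}}{d_i}=\frac{\sigma^2}\delta\geqslant9L .
\]
The coefficients on the left add up to $L$, so some vertex has $k_{i,r}\geqslant9d_i$. The ratio of the eigenvalues of $\rho_i$ at this vertex is $1+d_i/(k_{i,r}-r)\leqslant9/8$.

To deduce (b), put $p_{i,l}=d_i^{-1}\big(1+\delta(h_{i,l}-\bar h_i)/\sigma^2\big)$. The point $(p_i-u_i)_i$ is a non-negative combination of the $\omega_{i,r}$ with $h_{i,r}>h_{i,r+1}$, and its pairing with $\eta$ is $1$. So it lies in $\Omega$, and the $p_i$ are the spectra of a state. By Jensen's inequality,
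\[
\sum_i\big(\log d_i-S(p_i)\big)\leqslant\sum_i\log\big(d_i|p_i|^2\big)=\sum_i\log\Big(1+\frac{\delta^2\sigma_i^2}{\sigma^4}\Big)\leqslant\frac{\delta^2}{\sigma^2}<\frac1{720}.
\]
This is smaller than the constant in (b).

\smallskip
\noindent\textbf{Sharpness.}
The format $(2,2x+s,3x+2s)$ is Case 1 with $M=2$ and $l=1$. Here $g=4\sqrt3$ and $y=6x/s+2s/x$, so $y\to g$ as $s/x\to\sqrt3$. By \eqref{e.deficit}, the constant in (b) cannot be lowered.

For $x=s=1$ the format is $(2,3,5)$, and \eqref{e.main} reads $p_{2,1}\geqslant p_{3,4}+p_{3,5}$. If $p_3$ is uniform, this forces $p_{2,1}\geqslant2/5$ and $p_{2,3}\leqslant3/10$. If $p_2$ is uniform, it forces $p_{3,1}\geqslant2/9$ and $p_{3,5}\leqslant1/6$. In both cases the ratio is at least $4/3$. \qed

\section{Examples}\label{sec.examples}

\begin{example}
Let $\dvec=(2,b,c)$ with $b<c<2b$. By \cite[Corollary 7.1]{BRV}, LME states exist exactly when $c-b$ divides $b$. Otherwise, write $b=l(c-b)+x$ with $0<x<c-b$, and put $s=c-b-x$. This is \eqref{e.kronecker} with $M=2$ and $a_l=l$. So a state with $\spec\rho_i\preceq p_i$ exists if and only if the $sl$ largest entries of $p_2$ add up to at least the sum of the $s(l+1)$ smallest entries of $p_3$. The maximal total entropy is
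\[
\log2+2\log\Big(x\sqrt{(l+1)(l+2)}+s\sqrt{l(l+1)}\Big).
\]
\end{example}

\begin{example}
For $\dvec=(3,5,13)$ the recursion is $(3,5,13)\to(3,5,2)\to(3,1,2)$. It gives
\[
f_1=2+q^{-1},\qquad f_2=2q+3,\qquad f_3=3q+6+4q^{-1},\qquad\delta=\tfrac2{195}.
\]
Inequality \eqref{e.main} becomes
\[
p_{2,1}+p_{2,2}+p_{3,1}+p_{3,2}+p_{3,3}\geqslant p_{1,3}+p_{3,10}+p_{3,11}+p_{3,12}+p_{3,13}.
\]
The optimal states modulo $K$ form a tetrahedron. With exponents denoting multiplicities, the non-uniform spectra at its four vertices are
\[
\tfrac1{65}(22^2,21),\qquad\tfrac1{117}(24^2,23^3),\qquad\tfrac1{315}(25^3,24^{10}),\qquad\tfrac1{360}(28^9,27^4).
\]
\end{example}

\begin{example}
The mixed states of rank at most $m$ on $V$ are the reductions of the pure states on $V\otimes\CC^m$. Apply Theorem~\ref{thm.main}(a) to the format $(d_1,\dots,d_n,m)$, with $p_{n+1}=(1,0,\dots,0)$. It shows that a mixed state of rank at most $m$ with $\spec\rho_i\preceq p_i$ for all $i\leqslant n$ exists if and only if
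\[
h_{n+1,1}+\sum_{i=1}^n\ip{p_i}{h_i}\geqslant0,
\]
where the $h_i$ belong to the enlarged format. For uniform $p_i$ this is the question whether $V^{\oplus m}$ has a semistable point, which was answered in \cite{DMW}.
\end{example}

\end{document}
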